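\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propdefn}[thm]{Proposition-Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Renormalisation and arithmetic]{Renormalisation and arithmetic: meromorphy of branched and conical zeta functions}
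\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multivariate renormalisation gives a value to a divergent sum over the lattice points of a cone, provided that the associated zeta function continues meromorphically with linear poles. We determine when this happens, in every dimension, for real polyhedral cones on which one coordinate dominates the others, as it does on the cone of a rooted tree. The zeta function is meromorphic if and only if the cone can be cut into finitely many cones, each defined over a real quadratic field. The poles are then linear and nested. For all other such cones the continuation already breaks down along the real axis. In particular, a branched zeta function with real weights on its edges is meromorphic exactly when the weights generate a field of degree at most two, and its poles are then indexed by the subtrees containing the root. The continuation is obtained from a compact operator attached to digit expansions. The obstructions come from spectral gaps of rescaled lattice sums localised at a face.
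\end{abstract}

\subjclass[2020]{11M32, 11M41, 11J13, 32A20, 52B20}
\keywords{branched zeta functions, conical zeta functions, linear poles, quadratic fields}

\maketitle
\tableofcontents

\section*{Introduction}

Sums indexed by the vertices of a rooted tree are a discrete model for the nested divergences of quantum field theory. Clavier, Guo, Paycha and Zhang \cite{CGPZ} renormalise them by giving each vertex its own complex variable, continuing the sum meromorphically, and applying the multivariate minimal subtraction of \cite{GPZ2}. The procedure has one analytic prerequisite, namely a continuation whose poles are linear. They leave two problems open: to describe how the tree governs the poles, and to enlarge the class of branched sums to which such a subtraction applies. We treat both for sums over real polyhedral cones, where the second problem has a sharp answer of an arithmetic nature.

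Following \cite{GPZ1}, attach to a non-empty open convex polyhedral cone $C\subset\R_{>0}^k$ the conical zeta function
\[
\zeta_C(s)=\sum_{n\in C\cap\Z^k}n_1^{-s_1}\cdots n_k^{-s_k}.
\]
We call $C$ {\bf rooted} if the first coordinate is positive on $\overline C\setminus\{0\}$. This holds when $\overline C\setminus\{0\}$ lies in the open orthant, a position that every pointed cone takes after a change of basis of $\Z^k$. It also holds for the cone of a tree. Let $\T$ be a rooted tree with vertices $1,\dots,k$ and root $1$. For $i\ne1$ let $\pi(i)$ be the parent of $i$, and let $\theta_i>0$ be a weight. The rooted cone $\{0<v_i<\theta_iv_{\pi(i)},\ i\ne1\}$ gives the {\bf weighted branched zeta function}
\[
\zeta_{\T,\theta}(s)=\sum_{\substack{n\in\Z_{\ge1}^k\\ n_i<\theta_in_{\pi(i)}\ (i\ne1)}}n_1^{-s_1}\cdots n_k^{-s_k}.
\]
Weights equal to $1$ give the branched sums of \cite{CGPZ}. For $S\subset\{1,\dots,k\}$ write $s_S=\sum_{i\in S}s_i$.

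\begin{thmA}[Theorem \ref{thm:main}]
The zeta function of a rooted cone $C$ extends meromorphically to $\C^k$ if and only if $C$ is a finite disjoint union of cones, each generated by vectors with coordinates in one real quadratic field. In that case the poles lie on hyperplanes $s_S=\mathrm{const}$. Otherwise there are real $s_2,\dots,s_k$ for which $\zeta_C$ does not even extend meromorphically in $s_1$ to a neighbourhood of the real axis.
\end{thmA}

The field may vary from piece to piece, and rational cones are included. The criterion can be read off from the faces of codimension one and two.

\begin{thmB}[Theorem \ref{thm:trees}]
The function $\zeta_{\T,\theta}$ extends meromorphically to $\C^k$ if and only if $[\Q(\theta_2,\dots,\theta_k):\Q]\le2$. In that case the sets $S$ for which some hyperplane $s_S=\mathrm{const}$ is polar are exactly the subtrees containing the root.
\end{thmB}

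For rational cones the continuation is classical; see \cite{Sh,Es}, and \cite{Zh} for multiple zeta functions. For irrational polyhedral cones, the continuation theorems known to us concern the plane. There the cone $0<v_2<\theta v_1$ leads to the series $\sum(\{n\theta\}-\frac12)n^{-s}$, which Hecke \cite{He} continued to $\C$ for quadratic $\theta$. Hardy and Littlewood \cite{HL1,HL2} found a natural boundary when $\theta$ has irrationality exponent greater than $2$, and conjectured one for every non-quadratic irrational; see \cite{So} for an account. For $k=2$ the negative half of Theorem A is a weak form of their conjecture. In higher dimension, Duke and Imamo\=glu \cite{DI} proved an analogue of Hecke's theorem for certain elliptical cones, and Bekki \cite{Be} studied convergent zeta values of algebraic polyhedral cones.

Our subject is dimension three and above, where two phenomena appear that have no planar counterpart. A facet whose equation has three or more rationally independent coefficients always obstructs the continuation. This is so even for the totally positive cone of a number field, despite its units. Moreover, two quadratic fields, each harmless by itself, obstruct the continuation when their facets meet in an irrational face of codimension two.

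Part 1 contains the algebra. There we
\begin{itemize}
\item reduce the existence of a subdivision over quadratic fields to the absence of four types of face (Proposition \ref{prop:subdiv} and \S\ref{ss:types});
\item show that the lattice points of a cone over a quadratic field obey a finite recursion on their digits in the base of a unit (Proposition \ref{prop:elem}).
\end{itemize}
The second point is akin to Hieronymi's use of Ostrowski numeration in decidability questions \cite{Hi}.

Part 2 contains the analysis. The recursion yields the continuation through a compact operator (Theorem \ref{thm:cont}). This combines the method of automatic Dirichlet series \cite{AMP,Li} with transfer operators on holomorphic functions \cite{Ru}. For the converse we localise the sum at one face by Poisson summation, and show that a continuation forces a spectral gap on rescaled limits of the dual lattice (Proposition \ref{prop:gap}). The idea of passing to renormalised limits is due to Agmon \cite{Ag}. We also borrow the comparison of two limits with the same past from the proof of Szeg\H{o}'s theorem by Breuer and Simon \cite{BS}. Each of the four types of face is incompatible with such a gap (Theorem \ref{thm:obstr}). One of them requires a Diophantine theorem of Schmidt \cite{Sc}.

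Part 3 assembles these results and defines the renormalised values.

Two finer questions are not settled here. We do not prove that the obstructed functions have a natural boundary. In the meromorphic case we confine the poles to finitely many explicit half-lattices, but do not decide which points of these half-lattices are poles, apart from $s_S=|S|$ for trees.

Throughout, $\widehat g(\xi)=\int g(v)e^{-2\pi i\xi(v)}dv$ and $\la x\ra=(1+|x|^2)^{1/2}$. A prime on a quadratic number or vector denotes its conjugate.

\part{Algebraic aspects}

We first describe the cones that can be subdivided over quadratic fields, together with the faces that prevent such a subdivision. We then encode the lattice points of a cone over a quadratic field by digits.

\section{Cones over quadratic fields}

\subsection{Subdivisions}

A subspace of $\R^k$ is {\bf defined over} a field $K\subset\R$ if it is spanned by vectors in $K^k$, and {\bf rational} if one can take $K=\Q$. We apply these words to a face of $\overline C$ through its linear span. A subspace defined over two different quadratic fields is rational. A {\bf $K$-cone} is the relative interior of a cone generated by finitely many vectors in $K^k$.

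\begin{defn}
A cone is {\bf piecewise quadratic} if it is a finite disjoint union of $K$-cones, with real quadratic fields $K$ depending on the piece. It satisfies {\bf condition (Q)} if
\begin{enumerate}
\item every facet is defined over a real quadratic field, and
\item whenever two irrational facets defined over different quadratic fields meet in a face of codimension two, that face is rational.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:subdiv}
A cone satisfying {\rm(Q)} is piecewise quadratic.
\end{prop}

\begin{proof}
Let $F_1$ be an irrational facet defined over $K$. Each facet of $F_1$ is the intersection of $F_1$ with another facet of $\overline C$, so by (Q) it is defined over $K$. Hence all faces of $F_1$ are defined over $K$.

Now take a chain of faces of $\overline C$. If they are not all rational, the largest irrational one lies in an irrational facet, since its span is the intersection of the spans of the facets containing it. The whole chain is then defined over the field of that facet. In the relative interior of each non-zero face choose a vector with coordinates in the smallest field of definition of the face. Every cone of the resulting barycentric subdivision of $C$ is a $K$-cone for some real quadratic $K$.
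\end{proof}

\subsection{Four types of obstruction}\label{ss:types}

Write $C=\{u_1>0,\dots,u_N>0\}$ with one linear form for each facet, and identify integral linear forms with $\Z^k$. For a face $F$, let $V$ be its span, $F^\circ$ its relative interior and $c$ its codimension. Let $W$ be the smallest rational space of linear forms containing the annihilator $V^\perp$, and put $\Gamma=W\cap\Z^k$.

If (Q) fails, then after renumbering the $u_l$ there is a face $F$ of one of the following types.
\begin{itemize}
\item[(I)] $F$ is the facet $u_1=0$, and $\dim W\ge3$.
\item[(II)] $F$ is the facet $u_1=0$, $\dim W=2$, and $F$ is not defined over a quadratic field.
\item[(III)] $F$ is the face $u_1=u_2=0$, of codimension two. The two facets are irrational and defined over different quadratic fields $K_1,K_2$. With $u_i$ scaled to lie in $K_i^k$, the rational planes $W_i=\R u_i+\R u_i'$ satisfy $W=W_1\oplus W_2$.
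\item[(IV)] As in (III), except that $W_1\cap W_2$ is a line.
\end{itemize}
Indeed, if $W_1=W_2$ then this plane is $V^\perp$, and $F$ is rational.

Choose vectors $e_1,\dots,e_c$ with $u_l(e_i)=\delta_{il}$ for $l\le c$, and give a linear form $\xi$ the coordinates
\[
x=\xi|_V\in V^*,\qquad y_i=\xi(e_i).
\]
We fix a Euclidean norm on $V^*$. In types III and IV we choose the $e_i$ as follows.

In type III we require $u_l'(e_i)=0$ for $l=1,2$. A point of $\Gamma$ is then
\begin{equation}\label{eq:III}
\xi=\sum_{i=1,2}(y_iu_i+x_iu_i'),\qquad x_i=y_i'\in K_i,\qquad x=\sum_{i=1,2}x_iu_i'|_V,
\end{equation}
and the two forms $u_i'|_V$ are independent.

In type IV we rescale so that $u_i=\xi_i-\theta_i\xi_0$, with $\xi_0,\xi_1,\xi_2$ rational and $\theta_i\in K_i\setminus\Q$, and we require $\xi_0(e_i)=0$. A point of $\Gamma$ is then
\begin{equation}\label{eq:IV}
\xi=y_0\xi_0+y_1\xi_1+y_2\xi_2,\qquad x=(y_0+y_1\theta_1+y_2\theta_2)\,\xi_0|_V,
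\end{equation}
with rational $y_i$ of bounded denominator. The numbers $1,\theta_1,\theta_2$ are independent over $\Q$. A further rescaling of $u_2$ gives $y_2(\Gamma)=\Z$.

Put $\Gamma^\circ=\Z^k\setminus\{0\}$ if $c=1$, and $\Gamma^\circ=\Z^k\setminus(W_1\cup W_2)$ if $c=2$.

\begin{lem}\label{lem:coords}
In each of the four types, $\xi\mapsto x$ is injective on $\Z^k$, and $F^\circ\subset\R_{>0}^k$. There is $c_0\in(0,1)$ such that every $\xi\in\Gamma^\circ$ with $|x|\le c_0$ lies in $\Gamma$ and satisfies $|y_i|\ge c_0$ for $1\le i\le c$.
\end{lem}

\begin{proof}
Injectivity is clear for $c=1$, and follows from \eqref{eq:III} and \eqref{eq:IV} for $c=2$. In particular no coordinate vanishes on $F$.

A lattice point close enough to a rational subspace lies in it. If $x$ is small, then $\xi$ is close to $V^\perp\subset W$. If $y_i$ is small too, then $\xi$ is close to $0$ when $c=1$, and close to $\R u_{3-i}\subset W_{3-i}$ when $c=2$.
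\end{proof}

\section{From lattice points to digits}\label{s:digits}

Fix $K=\Q(\sqrt\Delta)$ with $\Delta\ge2$ a non-square integer. Let $\calo=\Z[\sqrt\Delta]$, and let $\vep>1$ be a unit of $\calo$ with $\vep'=\vep^{-1}$. We use repeatedly that only finitely many elements of $\calo$ are bounded together with their conjugates. Put
\[
\Lambda=\{\alpha\in\calo:\ 0\le\alpha'<1\},\qquad \cald=\{0,1,\dots,\lfloor\vep\rfloor\}.
\]
The map $\alpha\mapsto n=(\alpha-\alpha')/(2\sqrt\Delta)$ is a bijection from $\Lambda$ to $\Z$. Every $\alpha\in\Lambda$ can be written uniquely as
\[
\alpha=\vep(\beta+d),\qquad \beta\in\Lambda,\quad d\in\cald,
\]
namely with $d=\lfloor\vep\alpha'\rfloor$. Conversely, $\vep(\beta+d)$ lies in $\Lambda$ exactly when $\beta'<\vep-d$.

\begin{defn}
Let $S$ be a finite set. A subset of $\Lambda^S$ is {\bf elementary} if it is a finite Boolean combination of sets
\begin{equation}\label{eq:elem}
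\{\alpha:\ L(\alpha)>b\},\qquad\{\alpha:\ L(\alpha)'>b'\},
\end{equation}
where $L$ is an $\calo$-linear form and $b\in\calo$. For $X\subset\Lambda^S$ and $d\in\cald^S$, put $X_d=\{\beta\in\Lambda^S:\ \vep(\beta+d)\in X\}$.
\end{defn}

Fixing some of the coordinates in an elementary set gives an elementary set in the remaining coordinates, which we call a {\bf slice}.

\begin{prop}\label{prop:elem}
\begin{enumerate}
\item The lattice points of a $K$-cone correspond to an elementary subset of $\Lambda^k$.
\item If $X$ is elementary, the sets obtained from $X$ by iterating the operations $Y\mapsto Y_d$ are elementary and finite in number.
\end{enumerate}
\end{prop}

\begin{proof}
For any $L$, the conjugate $L(\alpha)'$ is bounded on $\Lambda^S$. So $L$ takes only finitely many values in a bounded interval.

(i) It suffices to treat one inequality $\sum a_in_i>0$ with $a_i\in\calo$. It reads $L(\alpha)>M(\alpha)'$, where $L=\sum a_i\alpha_i$ and $M=\sum a_i'\alpha_i$. Let $R$ be an integer bounding $|M(\alpha)'|$. The inequality holds if and only if $L(\alpha)>R$, or $L(\alpha)=b$ and $M(\alpha)'<b$ for one of the finitely many values $b$ of $L$ in $[-R,R]$.

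(ii) Let $\mathcal B$ be the Boolean algebra generated by the sets \eqref{eq:elem} with $|b|\le R$, where $L$ is a form occurring in $X$ or minus a coordinate. It is finite. For sets of the first kind this follows from the opening remark. A set of the second kind is empty or everything unless $b'$ is bounded, which leaves finitely many $b$.

The substitution $\alpha=\vep(\beta+d)$ replaces $b$ by $\vep^{-1}b-L(d)$ in both kinds of condition, and adds the conditions $\beta_i'<\vep-d_i$. For $R$ large, $\mathcal B$ therefore contains $X$ and is stable under $Y\mapsto Y_d$.
\end{proof}

\part{Analytic aspects}

The finite recursion of Part 1 gives the meromorphic continuation in Section \ref{s:cont}. The three sections after it prove the converse. We collect some facts on spectral gaps, derive a gap from the continuation at each obstructing face, and show that the lattice cannot produce it.

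\section{Meromorphic continuation with nested poles}\label{s:cont}

The {\bf support} of $v\in\R^k$ is the set of $i$ with $v_i\ne0$.

\begin{thm}\label{thm:cont}
Let $K$ be a real quadratic field and let $C\subset\R_{>0}^k$ be a $K$-cone of any dimension. Then $\zeta_C$ extends meromorphically to $\C^k$. There is a finite set $E\subset\C$ such that, near any point $s^0$, the function $\zeta_C$ is a finite sum of germs
\begin{equation}\label{eq:nested}
\frac{h(s)}{\prod_l\,(s_{S_l}-s^0_{S_l})^{m_l}},\qquad S_1\supsetneq S_2\supsetneq\cdots,
\end{equation}
where $h$ is holomorphic, each $S_l$ is the support of a non-zero vector of $\overline C$, and
\[
s^0_{S_l}\in E-\Z_{\ge0}+\frac{2\pi i}{\log\vep}\,\Z .
\]
\end{thm}

\begin{proof}
For $S\subset\{1,\dots,k\}$ and $d\in\cald^S$, define
\begin{gather*}
U_S=\{(p,q)\in\C^S\times\C:\ |p_i|<R_1,\ |q|<2\},\\
\gamma_d(p,q)=\big(\vep^{-1}p+(1-\vep^{-2}q)\,d,\ \vep^{-2}q\big).
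\end{gather*}
Take $R_1$ so large that each $\gamma_d(U_S)$ is relatively compact in $U_S$, and put $R_0=R_1+3$. Let $B_S$ be the Banach space of bounded holomorphic functions on $U_S$. For elementary $X\subset\Lambda^S$, the series
\[
Z_X(s)(p,q)=\sum_{\substack{\alpha\in X\\ \alpha_i>R_0\ (i\in S)}}\ \prod_{i\in S}(\alpha_i+p_i-q\alpha_i')^{-s_i}
\]
is a holomorphic $B_S$-valued function on $\{\Re s_i>1\}$.

Split the sum $\zeta_C$ according to the coordinates with $\alpha_i\le R_0$, which take finitely many values. By Proposition \ref{prop:elem}, $\zeta_C$ becomes a finite combination, with entire coefficients, of functions $Z_X(s)(0,1)$. Each of these $X$, completed by zeros outside $S$, stays within bounded distance of $\overline C$. This property passes to $X_d$ and to slices. We prove by induction on $|S|$ that $Z_X$ has the form \eqref{eq:nested} for all elementary $X$ with this property, with $h$ taking values in $B_S$. The case $S=\emptyset$ is trivial.

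Suppose first that $S$ is not the support of a vector of $\overline C$. Then some coordinate $i\in S$ vanishes on $\overline C\cap\R^S$. Since $\overline C$ is polyhedral, $X$ stays within bounded distance of $\overline C\cap\R^S$, so $\alpha_i$ is bounded on $X$. Summing over its values reduces $Z_X$ to slices, and the induction hypothesis applies.

Otherwise, let $\calf$ be the finite family generated by $X$ under $Y\mapsto Y_d$. If $\alpha=\vep(\beta+d)$ and $(\tilde p,\tilde q)=\gamma_d(p,q)$, then
\[
\alpha_i+p_i-q\alpha_i'=\vep\,(\beta_i+\tilde p_i-\tilde q\beta_i').
\]
Moreover $\beta_i>R_0$ implies $\alpha_i>R_0$. If instead $\beta_i\le R_0<\alpha_i$, then $\alpha_i$ lies in a fixed finite set, and its factor is an entire function of $s$ with values in $B_S$. The vector $Z=(Z_Y)_{Y\in\calf}$ therefore satisfies
\[
Z=\vep^{-s_S}\,\calt Z+H,\qquad(\calt Z)_Y=\sum_{d\in\cald^S}Z_{Y_d}\circ\gamma_d .
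\]
Here $H$ is a finite combination, with entire coefficients, of functions $Z_{Y'}\circ\gamma_d$ for slices $Y'$ in fewer coordinates. The operator $\calt$ on $B_S^{\calf}$ does not depend on $s$, and it is compact by Montel's theorem. Hence $(1-\vep^{-s_S}\calt)^{-1}$ is a meromorphic function of $s_S\in\C$, with poles only where $\vep^{s_S}$ is an eigenvalue of $\calt$. Applying it to $H$ gives the nested form.

It remains to locate the non-zero eigenvalues. Let $\calt Z=\lambda Z$ with $\lambda\ne0$. The linear part of a product of $n$ maps $\gamma_d$ is $O(\vep^{-n})$. By Cauchy's estimates, the derivatives of order $m$ of $Z=\lambda^{-n}\calt^nZ$ are $O\big((|\cald|^{|S|}\vep^{-m}/|\lambda|)^n\big)$ near $0$. So $Z$ is a polynomial. On polynomials $\calt$ is block triangular for the degree in $p$, with diagonal blocks $\vep^{-m}M$, where $m\ge0$ and $M_{YY'}=\#\{d:Y_d=Y'\}$. We take for $E$ the logarithms to base $\vep$ of the non-zero eigenvalues of the finitely many matrices $M$ that occur.
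\end{proof}

\section{Spectral gaps}

\subsection{Three lemmas in one variable}

Let $f$ be a bounded function on $\R$, or a measure of uniformly bounded mass on unit intervals. We say that $f$ {\bf has a gap on} an open interval $I$ if $\int f\varphi=0$ for all
\begin{equation}\label{eq:test}
\varphi(t)=\int\psi(\tau)e^{i\tau t}d\tau,\qquad\psi\in C_c^\infty(I).
\end{equation}
This property is invariant under translation. For a function on $[0,\infty)$ we write $\call f(z)=\int_0^\infty f(t)e^{zt}dt$.

\begin{lem}\label{lem:unique}
If $f$ has a gap and decays exponentially at one end of $\R$, then $f=0$.
\end{lem}

\begin{proof}
Say the decay is at $+\infty$. For $\varphi$ as in \eqref{eq:test}, the function $\int f(t)\varphi(t)e^{zt}dt$ is holomorphic in a strip $0<\Re z<\eta$ and continuous up to $\Re z=0$. It vanishes for small imaginary $z$, hence identically by the reflection principle. So $f\varphi=0$ for all such $\varphi$.
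\end{proof}

\begin{lem}\label{lem:window}
Let $f(t)=O(e^{-\sigma t})$ on $[0,\infty)$ for every $\sigma<\sigma_0$. Suppose that $\call f$ extends holomorphically to the disc of centre $\sigma_0+i\tau_0$ and radius $\rho$. There is $\delta\in(0,1)$, depending only on $\rho$, such that
\[
\int_0^\infty f(t)\,e^{z(t-T)-8(t-T)^2/T}\,dt=O\big(e^{-(\sigma_0+2\delta)T}\big)\qquad(T\to\infty)
\]
uniformly for $|z-\sigma_0-i\tau_0|\le2\delta$.
\end{lem}

\begin{proof}
By the Fourier representation of the Gaussian, the integral is a constant times
\[
\sqrt T\int_{\Re\lambda=\sigma_0-4\delta}\call f(\lambda)\,e^{-\lambda T+T(\lambda-z)^2/32}\,d\lambda .
\]
Push the segment $|\Im\lambda-\tau_0|\le\rho/2$ to $\Re\lambda=\sigma_0+4\delta$. For $\delta$ small in terms of $\rho$, the exponent has real part at most $-(\sigma_0+3\delta)T$ on the new contour. On the displaced segment this comes from the term $-\lambda T$, and elsewhere from $|\Im(\lambda-z)|\ge\rho/4$. On the two unbounded pieces $\call f$ is bounded and the exponential has Gaussian decay.
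\end{proof}

The next lemma is a form of the Wiener--Ikehara argument.

\begin{lem}\label{lem:tauber}
Let $\mu$ be a finite positive measure on $\{0<|x|\le1\}$. Put $m(t)=\mu\{|x|\le e^{-t}\}$, and assume that $\sigma_0=\liminf_{t\to\infty}(-t^{-1}\log m(t))$ is finite. If $D(z)=\int|x|^{-z}d\mu$ extends meromorphically to a neighbourhood of $\sigma_0$, then $m(t)\asymp t^pe^{-\sigma_0t}$ as $t\to\infty$, for some integer $p\ge0$.
\end{lem}

\begin{proof}
The abscissa of convergence of $D$ is $\sigma_0$. By Landau's theorem it is a singular point, hence a pole, say of order $p+1$. As $D$ is bounded for $z\le0$, we have $\sigma_0>0$. The polar part of $D$ is $\call(Pe^{-\sigma_0t})$, for a polynomial $P$ of degree $p$ with positive leading coefficient.

Let $\mu_1$ be the image of $|x|^{-\sigma_0}\mu$ under $x\mapsto-\log|x|$. Take a Schwartz function $\varphi\ge0$, positive on $[-1,1]$, whose Fourier transform is supported in a very small interval around $0$. Parseval's formula on lines $\Re z\uparrow\sigma_0$ and the Riemann--Lebesgue lemma give
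\[
\int\varphi(u-t)\,d\mu_1(u)=\int_0^\infty\varphi(u-t)P(u)\,du+o(1)\asymp t^p .
\]
Hence $\mu_1[t-1,t+1]\ll t^p$. By the rapid decay of $\varphi$ it follows that $\mu_1[t-L,t+L]\gg t^p$ for a large fixed $L$. These two bounds give the claim.
\end{proof}

\subsection{Atoms and rays}

Let $F^\circ$ be an open convex cone in a real vector space $V$. Let $\sigma>0$, and let $\nu$ be a signed measure on $V^*$ with
\begin{equation}\label{eq:growth}
|\nu|\{|x|\le\rho\}\ll\rho^\sigma\qquad(\rho>0).
\end{equation}
For a sufficiently smooth function $g$ with compact support in $V$, the function
\[
f_{\nu,g}(t)=e^{\sigma t}\int\widehat g(e^tx)\,d\nu(x)
\]
is bounded on $\R$.

\begin{prop}\label{prop:atoms}
Suppose that all $f_{\nu,g}$ with $g\in C_c^\infty(F^\circ)$ have a gap on the same interval $I$.
\begin{enumerate}
\item If each of them decays exponentially at one end, then $\nu$ has no atoms.
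\item The following cannot all hold: $\nu$ is non-zero, positive and purely atomic; the rays through its atoms are dense in their linear span $U$; on each line the atoms are bounded away from $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(F^\circ)$ be non-negative and non-zero, let $x_0\in V^*$, and let $\lambda>0$. Then $\widehat\chi(\lambda(x-x_0))$ is the Fourier transform of a function $g_\lambda\in C_c^\infty(F^\circ)$.

(i) By Lemma \ref{lem:unique}, $f_{\nu,g_\lambda}(0)=0$. As $\lambda\to\infty$ this quantity tends to $\widehat\chi(0)\,\nu(\{x_0\})$.

(ii) Suppose that the three properties hold. If $\dim U=1$, the support of $\nu$ avoids a neighbourhood of $0$. Then each $f_{\nu,g}$ decays exponentially at $+\infty$, contradicting (i).

Let $\dim U\ge2$. Some non-zero element of $U$ vanishes at a point of $F^\circ$, and so takes both signs on $F^\circ$. This is an open condition, so it also holds for some atom $x_0$. Choose $\chi$ non-zero at a point of $\ker x_0$. Then $A=\int_\R\widehat\chi(\tau x_0)\,d\tau$ is positive, being a multiple of the integral of $\chi$ over $\ker x_0$. For $\varphi$ as in \eqref{eq:test} we have
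\[
\int\Big(\lambda\int\varphi(t)\,e^{\sigma t}\,\widehat\chi\big(\lambda(e^tx-x_0)\big)\,dt\Big)\,d\nu(x)=0 .
\]
Let $\lambda\to\infty$. The range $|e^tx-x_0|>|x_0|/2$ contributes $o(1)$, by \eqref{eq:growth} and the rapid decay of $\widehat\chi$. On the complementary range the inner expression is $O(|x|^{-\sigma}\la\log|x|\ra^{-2})$ uniformly in $\lambda$, and this is $\nu$-integrable. It tends to $A\varphi(t)e^{\sigma t}$ if $x=e^{-t}x_0$, and to $0$ if $x$ is off the ray of $x_0$. By dominated convergence, the measure
\[
\sum_t\nu(\{e^{-t}x_0\})\,e^{\sigma t}\,\delta_t
\]
has a gap on $I$. It is non-zero and supported on a half-line, contradicting Lemma \ref{lem:unique}.
\end{proof}

\section{Localisation at a face}

In this section and the next, $C$ is a rooted cone, $F$ is a face of one of the types I--IV, and we assume, for a contradiction:
\begin{itemize}
\item[(H)] for all real $s_2,\dots,s_k$, the function $s_1\mapsto\zeta_C(s)$ extends meromorphically to a neighbourhood of the real axis.
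\end{itemize}

\subsection{The measure attached to a face}

Put $j_1=2$. If $c=2$, let $j_2=J$ be an even integer, with $J=2$ in type III and $J\ge4$ in type IV. Write $j=\sum_{i\le c}j_i$, and define
\[
\omega(\xi)=\prod_{i\le c}y_i^{-j_i},\qquad
\mu=\sum_{\xi\in\Gamma^\circ,\ |x|\le c_0}\omega(\xi)\,\delta_x,\qquad
m(t)=\mu\{|x|\le e^{-t}\}.
\]
By Lemma \ref{lem:coords}, $\mu$ is a finite, positive and even measure on $V^*\setminus\{0\}$. The number
\[
\sigma_0=\liminf_{t\to\infty}\big(-t^{-1}\log m(t)\big)
\]
is finite. Indeed, Minkowski's theorem gives a point of $\Gamma^\circ$ with $|x|\le e^{-t}$ and norm $e^{O(t)}$; when $c=2$ we apply it in $W_1$ and in $W_2$ and add the two points.

Fix $R>\sigma_0+10$, an integer $r$ large in terms of $R$, $j$ and $k$, and a non-zero function $w\ge0$ in $C_c^\infty(0,\infty)$. For $a\in[r,\infty)^k$ put
\[
G_a=1_C\,w(v_1)\,v^a\prod_{i\le c}u_i^{\,j_i-1}\prod_{l>c}u_l^{\,r},\qquad
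g_a=1_F\,w(v_1)\,v^a\prod_{l>c}u_l^{\,r}.
\]
These are functions on $\R^k$ and on $V$ respectively. They have compact support because $C$ is rooted.

We have $G_a=\tilde g\prod_{i\le c}\max(u_i,0)^{j_i-1}$, where $\tilde g\in C_c^{r-1}(\R^k)$ restricts to $g_a$ on $V$. Integrate by parts in the variables $u_1,\dots,u_c$ and along $V$. With a constant $c_1\ne0$, and an exponent $R'$ that is as large as we wish when $r$ is large, we obtain
\begin{align}
\widehat G_a(\xi)&\ll\la x\ra^{-R'}\prod_{i\le c}\la y_i\ra^{-2},\label{eq:G1}\\
\widehat G_a(\xi)&=c_1\,\omega(\xi)\Big(\widehat g_a(x)+O\big(\la x\ra^{-R'}/\min_i|y_i|\big)\Big)\quad\text{if }\min_i|y_i|\ge c_0.\label{eq:G2}
\end{align}
Define
\[
f_a(t)=c_1^{-1}e^{jt}\sum_{\xi\in\Gamma^\circ}\widehat G_a(e^t\xi)\qquad(t\ge0).
\]

\begin{prop}\label{prop:local}
We have
\begin{equation}\label{eq:fa}
f_a(t)=\int\widehat g_a(e^tx)\,d\mu+O\Big(e^{-t}\int\la e^tx\ra^{-R}d\mu\Big).
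\end{equation}
In particular $f_a(t)=O(e^{-\sigma t})$ for every $\sigma<\sigma_0$. Under {\rm(H)}, $\call f_a$ extends meromorphically to a neighbourhood of $\sigma_0$.
\end{prop}

\begin{proof}
By \eqref{eq:G1}, the points with $|x|>c_0$ contribute $O(e^{-(R+1)t})$. This is absorbed in the error term, since $\mu\ne0$. The other points are covered by \eqref{eq:G2} and Lemma \ref{lem:coords}. This proves \eqref{eq:fa}. The bound on $f_a$ follows from
\begin{equation}\label{eq:shells}
\int\la e^tx\ra^{-R}d\mu\ll\sum_{l\ge0}e^{-Rl}\,m(t-l).
\end{equation}

Poisson summation, justified by \eqref{eq:G1}, gives
\[
e^{(j-k)t}\sum_{n\in\Z^k}G_a(e^{-t}n)=e^{jt}\sum_{\xi\in\Z^k}\widehat G_a(e^t\xi).
\]
The left side vanishes for $t$ very negative. Up to an entire function, its transform $\call$ is the Mellin transform of $w$ times a finite linear combination of functions $\zeta_C(b-z,s_2,\dots,s_k)$ with $b,s_2,\dots,s_k$ real. By (H) it is meromorphic along the real axis.

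It remains to treat the terms with $\xi\notin\Gamma^\circ$. The term $\xi=0$ is an exponential. For $c=2$, the non-zero lattice points of $W_1\cap W_2$ have $|x|\gg1$, and contribute $O(e^{-Rt})$. So it suffices to consider the sum over the non-zero lattice points of $W_1$, the case of $W_2$ being symmetric.

Write $\xi=Yu_1+Xu_1'$ on $W_1$. The forms $u_1,u_1',u_2$ are independent. Hence the image of $G_a$ under $(u_1,u_1')$ is $\max(u_1,0)^{j_1-1}$ times a function in $C_c^{r-1}(\R^2)$. Integration by parts gives, for $A$ as large as we wish and $Y\ne0$,
\[
\widehat G_a(\xi)=\sum_{j_1\le n<A}Y^{-n}h_n(X)+O\big(|Y|^{-A}\la X\ra^{-A-2}\big),\qquad h_n(X)\ll\la X\ra^{-A-2}.
\]
At non-zero lattice points of $W_1$ the numbers $X$ and $Y$ are conjugate, so $|XY|\gg1$. Applying this to differences of lattice points, we get
\begin{equation}\label{eq:quad}
\sum_{0<|X|\le\rho}|Y|^{-n}\ll\rho^n\qquad(n\ge2,\ \rho>0).
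\end{equation}
After replacing $\xi$ by $e^t\xi$, the remainder therefore sums to $O(e^{-2At})$, and the $n$-th term sums to
\[
e^{-2nt}\sum(e^{-t}Y)^{-n}h_n(e^tX).
\]
The last sum is a bounded periodic function of $t$, because the lattice is stable under $(X,Y)\mapsto(\vep X,\vep^{-1}Y)$ for a suitable unit $\vep>1$. An exponential times a periodic function has a transform $\call$ that is meromorphic on $\C$. So these terms contribute a meromorphic function on $\Re z<R$.
\end{proof}

\subsection{Rescaled limits}

We write $(e^t)_*\mu$ for the image of $\mu$ under $x\mapsto e^tx$.

\begin{defn}\label{defn:limit}
A measure $\nu$ is a {\bf $\delta$-limit of exponent $\sigma>0$} if it is the vague limit of measures $M_n^{-1}(e^{t_n})_*\mu$, where $t_n\to\infty$, $M_n\ge e^{-(\sigma_0+\delta)t_n}$, and
\begin{equation}\label{eq:peak}
m(t_n+t)\le M_n\exp\big(-\sigma_nt+4t^2/t_n\big)\qquad(t\ge-t_n)
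\end{equation}
for numbers $\sigma_n\to\sigma$ with $|\sigma_n-\sigma_0|\le\delta$.
\end{defn}

Such a measure satisfies \eqref{eq:growth}.

\begin{prop}\label{prop:gap}
Under {\rm(H)} there are $\delta>0$ and an open interval $I$ such that $f_{\nu,g}$ has a gap on $I$ for every $\delta$-limit $\nu$ and every $g\in C_c^\infty(F^\circ)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:local}, each $\call f_a$ is holomorphic on a disc of centre $\sigma_0+i\tau_0$ and radius $\rho$, for some rational $\tau_0$ and $\rho$. By Baire's theorem, one disc serves for all $a$ in a set $\mathcal A$ that is dense in some ball of $(r,\infty)^k$. Take $\delta$ from Lemma \ref{lem:window}, and $I=(\tau_0-\delta,\tau_0+\delta)$.

Let $\nu$ be a $\delta$-limit and let $a\in\mathcal A$. For $t\ge-t_n$ put
\[
\Phi_n(t)=M_n^{-1}f_a(t_n+t)\,e^{\sigma_nt-8t^2/t_n},
\]
and put $\Phi_n(t)=0$ otherwise. If $l\ge0$ and $t-l\ge-t_n$, then $(t-l)^2\le2t^2+2lt_n$. Also $m$ is constant on $(-\infty,0]$. So \eqref{eq:peak} gives
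\[
m(t_n+t-l)\le M_n\exp\big(-\sigma_nt+8t^2/t_n+(\sigma_n+8)\,l\big)\qquad(t\ge-t_n,\ l\ge0).
\]
With \eqref{eq:fa} and \eqref{eq:shells}, this shows that the $\Phi_n$ are uniformly bounded and converge pointwise to $f_{\nu,g_a}$. By Lemma \ref{lem:window},
\[
\int\Phi_n(t)\,e^{i\tau t}dt=O(e^{-\delta t_n})
\]
uniformly for $\tau\in I$. Hence $f_{\nu,g_a}$ has a gap on $I$.

Fix $\varphi$ as in \eqref{eq:test}. The functional $g\mapsto\int\varphi f_{\nu,g}$ is continuous for the $C^{\lceil R\rceil}$ norm on functions supported in a fixed compact set. Its value at $g_a$ is holomorphic in $a$ for $\Re a_i>r$, and vanishes on $\mathcal A$, so it vanishes identically. Thus the functional kills $g_aP$ for every polynomial $P$, and by density for every smooth $P$.

By Lemma \ref{lem:coords}, $g_a$ is smooth and positive on $F^\circ\cap\{w(v_1)>0\}$. So the gap holds for all $g$ with support in this open set. Dilating $g$ translates $f_{\nu,g}$ and multiplies it by a constant. A partition of unity completes the proof.
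\end{proof}

\section{The four obstructions}

\begin{thm}\label{thm:obstr}
A rooted cone satisfying {\rm(H)} has no face of type {\rm I}, {\rm II}, {\rm III} or {\rm IV}.
\end{thm}

We take $\delta$ from Proposition \ref{prop:gap} and derive a contradiction for each type.

\subsection{Type III}

Use the coordinates \eqref{eq:III}, and let $\nu=\sum_{\xi\in\Gamma\cap\Gamma^\circ}\omega(\xi)\delta_x$. The measure $\mu$ is its restriction to $|x|\le c_0$. Applying \eqref{eq:quad} to the projections of $\Gamma$ on $W_1$ and $W_2$ gives $\nu\{|x|\le\rho\}\ll\rho^4$.

For a suitable unit $\vep_i>1$ of $K_i$, the map $(x_i,y_i)\mapsto(\vep_ix_i,\vep_i^{-1}y_i)$, extended by the identity on the other plane, preserves $\Gamma$. So the image of $\nu$ under $x_i\mapsto\vep_ix_i$ is $\vep_i^{-2}\nu$. By Dirichlet's theorem there are $t_n\to\infty$ for which both numbers $t_n/\log\vep_i$ approach the integers. Then $e^{4t_n}(e^{t_n})_*\mu\to\nu$. Hence $\sigma_0=4$, and a positive multiple of $\nu$ is a $\delta$-limit of exponent $4$.

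Suppose that two atoms satisfy $x(\xi)=\lambda x(\tilde\xi)$. Then
\[
\lambda=x_1/\tilde x_1=x_2/\tilde x_2\in K_1\cap K_2=\Q,
\]
so $\xi=\lambda\tilde\xi$. The atoms on a line are thus integer multiples of one vector. The rays through the atoms are dense in the plane $x(W)$. This contradicts Propositions \ref{prop:gap} and \ref{prop:atoms}(ii).

\subsection{Type I}

Write $y=y_1$, and for $t\in\R$ let
\[
q(t)=\min\big\{|y|:\ \xi\in\Z^k\setminus\{0\},\ |x|\le\min(c_0,e^{-t})\big\},\qquad\ell(t)=\log q(t).
\]
The function $\ell$ is non-decreasing, left continuous, bounded below, and tends to infinity. Cover the ball $|x|\le\min(c_0,e^{-t})$ by a bounded number of balls of half the radius. The lattice points above each small ball have $y$-coordinates at least $q(t)$ apart. Hence
\begin{equation}\label{eq:mq}
m(t)\asymp q(t)^{-2},
\end{equation}
and $\kappa_0=\liminf\ell(t)/t$ equals $\sigma_0/2$.

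\begin{lem}\label{lem:slope}
There are $t_n\to\infty$ and $\kappa_n\to\kappa$, with $\kappa>0$ and $\kappa\ne1$, such that $|\kappa_n-\kappa_0|\le\delta/2$, $\ell(t_n)\le(\kappa_0+\delta/2)\,t_n$, and
\begin{equation}\label{eq:tangent}
\ell(t_n+t)\ge\ell(t_n)+\kappa_nt-2t^2/t_n\qquad(t\in\R).
\end{equation}
\end{lem}

\begin{proof}
For $T>0$ let
\[
\Psi(T)=\min_{t\in\R}\big(\ell(t)-\kappa_0t+(t-T)^2/T\big),
\]
and let $t(T)$ be a point where the minimum is attained. The function $\Psi$ is continuous. Minimality gives, for all $t$,
\[
\ell(t(T)+t)\ge\ell(t(T))+\kappa(T)\,t-t^2/T,\qquad\kappa(T)=\kappa_0+2\big(1-t(T)/T\big).
\]
Let $\eta>0$ be small. We have $\ell(t)-\kappa_0t\ge-o(t)$ as $t\to\infty$. So if $T$ is large and $\Psi(T)\le\eta T$, then
\[
|t(T)/T-1|\le2\sqrt\eta,\qquad\ell(t(T))\le(\kappa_0+2\eta)\,t(T).
\]
It suffices to find arbitrarily large such $T$ for which $\kappa(T)$ stays away from $0$ and $1$, and to take $t_n=t(T_n)$ along a subsequence.

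Suppose first that $\ell(t)/t\to\kappa_0$. Then $\Psi(T)=o(T)$ and $\kappa(T)\to\kappa_0$. We show that $\kappa_0\ge2$. Let $\tau_1<\tau_2<\cdots$ be the jumps of $\ell$, and choose lattice points $\gamma_n$ with $|x|=e^{-\tau_n}$ and $|y|=q(\tau_n)$. Consecutive $\gamma_n$ are independent, and their directions tend to $\pm u_1$. As $\dim W\ge3$, they do not eventually lie in one rational plane. So for infinitely many $n$,
\[
1\le|\gamma_{n-1}\wedge\gamma_n\wedge\gamma_{n+1}|\ll e^{-\tau_{n-1}-\tau_n}\,q(\tau_n+).
\]
This gives $\kappa_0\ge1$. Since $\ell(\tau_{n-1}+)=\ell(\tau_n)$, it follows that $\tau_{n-1}\sim\tau_n$. The same inequality now gives $\kappa_0\ge2$.

Suppose next that $\limsup\ell(t)/t>\kappa_0$. Since $\ell$ is monotone, there are $\eta_0>0$ and arbitrarily large $b$ such that $\ell(t)-\kappa_0t\ge\eta_0b$ on $[b,(1+\eta_0)b]$. Hence $\limsup\Psi(T)/T>0$, whereas $\liminf\Psi(T)/T\le0$. For small $\eta$ there are therefore arbitrarily large $T_1$ such that $\Psi(T_1)=\eta T_1$ and $\Psi(T)<\eta T$ for $T$ slightly less than $T_1$. For these $T$, with $t=t(T)$,
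\[
\eta(T_1-T)<\Psi(T_1)-\Psi(T)\le\frac{(t-T_1)^2}{T_1}-\frac{(t-T)^2}{T}=(T_1-T)\Big(1-\frac{t^2}{TT_1}\Big).
\]
For $T$ close to $T_1$ this gives $t\le(1-\eta/3)T$. Thus
\[
\kappa_0+2\eta/3\le\kappa(T)\le\kappa_0+4\sqrt\eta ,
\]
and this interval avoids $0$ and $1$ when $\eta$ is small.
\end{proof}

Consider the lattices $\Gamma_n=\{(e^{t_n}x,\,y/q(t_n)):\ \xi\in\Z^k\}$. For large $n$ they have no non-zero point with $|x|<1$ and $|y|<1$, and they have a point with $|x|\le1$ and $|y|=1$. A subsequence therefore converges to a non-zero discrete subgroup $\Gamma_\infty$. By \eqref{eq:tangent}, the non-zero points of $\Gamma_\infty$ satisfy
\begin{equation}\label{eq:kappa}
x\ne0,\qquad|y|\ge|x|^{-\kappa}.
\end{equation}
The points of $\Gamma_n$ with $|x|\le\rho$ and $|y|>Y$ have total weight $\sum y^{-2}=O_\rho(1/Y)$, uniformly in $n$. Hence
\[
q(t_n)^2\,(e^{t_n})_*\mu\longrightarrow\nu=\sum_{\Gamma_\infty\setminus\{0\}}y^{-2}\,\delta_x .
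\]
By \eqref{eq:mq} and Lemma \ref{lem:slope}, a positive multiple of $\nu$ is a $\delta$-limit of exponent $2\kappa$.

Suppose that two independent points of $\Gamma_\infty$ have proportional $x$. They span a plane containing the $y$-axis. Minkowski's theorem in this plane gives, for every $\rho>0$, a non-zero point with $|x|\le\rho$ and $|y|\ll1/\rho$. By \eqref{eq:kappa}, $\rho^{-\kappa}\ll\rho^{-1}$ for all $\rho>0$, which is impossible since $\kappa\ne1$.

So the atoms of $\nu$ on a line are the multiples of one vector. They are the non-zero elements of a group, so the rays through them are dense in their span. This again contradicts Propositions \ref{prop:gap} and \ref{prop:atoms}(ii).

\subsection{Types II and IV}

Here $x(W)$ is a line, which we identify isometrically with $\R$. Then $\Gamma$ is a lattice in $\R^{1+c}$, with coordinates $(x,y_1)$ or $(x,y_1,y_2)$. We treat the two types together; in type II every mention of $y_2$ is to be deleted. Put
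\[
A_t(x,y_1,y_2)=(e^tx,\,e^{-t}y_1,\,y_2).
\]
In type IV, since $\theta_1$ is quadratic, every non-zero point of $\Gamma$ with $y_2=0$ satisfies
\begin{equation}\label{eq:bad}
|xy_1|\gg1,\qquad\text{or else}\qquad y_1=0\ \text{ and }\ |x|\gg1.
\end{equation}

\medskip\noindent
{\bf Step 1: $m(t)\asymp t^pe^{-\sigma_0t}$ for an integer $p\ge0$.}
Fix $a$, and let $h$ be the even part of $\widehat g_a$ on the line $x(W)$. Then $h(0)>0$. The error term in \eqref{eq:fa} has a transform $\call$ that is holomorphic for $\Re z<\sigma_0+1$. As $\mu$ is even, Proposition \ref{prop:local} shows that the left side of
\[
\int_0^\infty\!\!\int h(e^tx)\,d\mu\ e^{zt}dt=\tilde h(z)\int|x|^{-z}d\mu-\int\!\!\int_0^1h(\rho x)\,\rho^{z-1}d\rho\,d\mu
\]
extends meromorphically near $\sigma_0$. Here $\tilde h(z)=\int_0^\infty h(\rho)\rho^{z-1}d\rho$. Both $\tilde h$ and the last term are understood by meromorphic continuation to $-1<\Re z<R$. The function $\tilde h$ has a pole at $0$, so it is not identically zero. Lemma \ref{lem:tauber} now applies.

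\medskip\noindent
{\bf Step 2: $m(t)\asymp e^{-2t}$.} In type IV we prove this for a suitable $J$, and also for $J-2$.

In type II, \eqref{eq:mq} holds as before, and $q(t)\ll e^t$ by Minkowski's theorem. If the claim fails, Step 1 gives $e^{2t}m(t)\to\infty$. Then for every large $t$ there is a non-zero point of $\Gamma$ with $|x|\le e^{-t}$ and $y_1=o(e^t)$. The points at times $t$ and $t+1$ have determinant $o(1)$, so they are proportional. Hence the points at large integer times all lie on one line. This is impossible, since $x$ is injective on $\Gamma$ and tends to $0$ along them.

In type IV, \eqref{eq:bad} and Mahler's criterion show that the lattices $A_t\Gamma$, $t\ge0$, stay in a compact set. Each of them thus has a point of bounded norm with $y_2=1$ and $y_1\ge1$. This gives $m(t)\gg e^{-2t}$.

For $b\ne0$ and $t$ large, consider the points of $\Gamma^\circ$ with $y_2=b$ and $|x|\le e^{-t}$. Let $q_b(t)$ be the least value of $|y_1|$ among them. By \eqref{eq:bad} their $y_1$-coordinates are $\gg e^t$ apart, so they contribute
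\begin{equation}\label{eq:layer}
\ll|b|^{-J}\big(q_b(t)^{-2}+e^{-2t}\big)
\end{equation}
to $m(t)$. We now use Schmidt's theorem \cite{Sc}: if $1,\theta_1,\theta_2$ are real algebraic numbers, independent over $\Q$, and $\eta>0$, then
\[
|n_0+n_1\theta_1+n_2\theta_2|\gg_\eta|n_1n_2|^{-1-\eta}
\]
for all integers $n_i$ with $n_1n_2\ne0$. It gives $q_b(t)\gg_\eta e^{(1-\eta)t}/|b|$. Hence $\sigma_0=2$ for every $J\ge4$.

The integer $p=p_J$ of Step 1 does not increase with $J$. We fix $J\ge6$ with $p_J=p_{J-2}$. The points with $|y_2|>b_0$ then carry a proportion $O(b_0^{-2})$ of $m(t)$. Suppose that $p>0$. By \eqref{eq:layer}, for every large $t$ there is a point of $\Gamma^\circ$ with $|x|\le e^{-t}$, $y_1=o(e^t)$ and $y_2$ bounded. If $\gamma$ and $\tilde\gamma$ are such points at times $t$ and $t+1$, then $y_2(\tilde\gamma)\gamma-y_2(\gamma)\tilde\gamma$ vanishes by \eqref{eq:bad}. So the points again lie on one line, which is impossible. Thus $p=0$.

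\medskip\noindent
{\bf Step 3: the limit lattices.}
In both types the lattices $A_t\Gamma$, $t\ge0$, now stay in a compact set. Let $\Omega$ be the set of their limit points as $t\to\infty$. It is compact and stable under all $A_t$. The following statements hold uniformly for $\Gamma_1\in\Omega$.
\begin{itemize}
\item[(a)] Every non-zero point of $\Gamma_1$ satisfies $|xy_1|\gg\la y_2\ra^{-J/2}$.
\item[(b)] For $\rho,Y\ge1$, the non-zero points with $y_2\ne0$, $|x|\le\rho$ and $|y|>Y$ have total weight $\sum\omega=O(\rho^2/Y)$.
\end{itemize}
For (a), Step 2 gives $\omega(\xi)\ll x^2$ on $\Gamma^\circ\cap\{|x|\le c_0\}$. The inequality in (a) follows for these points, and it is invariant under $A_t$. The other points of $\Gamma$ are covered by \eqref{eq:bad}, or leave every compact set as $t\to\infty$.

We prove (b) for $A_t(\Gamma\cap\Gamma^\circ)$ with $t$ large, and pass to the limit. For $|y_1|>Y$ it holds because each layer $y_2=b$ has $O(\rho Y')$ points with $|x|\le\rho$ and $|y_1|\le Y'$, for $Y'\ge1$. For $|y_2|>Y$ it follows from Step 2 with exponent $J-2$.

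Consequently, if $A_{t_n}\Gamma\to\Gamma_1$, then
\[
e^{2t_n}(e^{t_n})_*\mu\longrightarrow\nu(\Gamma_1)=\sum_{\gamma\in\Gamma_1\setminus\{0\},\ y_2\ne0}\omega(\gamma)\,\delta_x .
\]
A fixed positive multiple of $\nu(\Gamma_1)$ is a $\delta$-limit of exponent $2$.

\medskip\noindent
{\bf Step 4: two limit lattices that differ by a shear.}
By compactness there are integers $n<n'$ tending to infinity, and matrices $B\to1$, with $A_{n'}\Gamma=BA_n\Gamma$. As $y_2$ takes integer values on both lattices, $y_2\circ B=y_2$. Write
\[
x\circ B=\lambda_0x+\lambda_1y_1+\lambda_2y_2 .
\]

We claim that $(\lambda_1,\lambda_2)\ne0$. Otherwise the automorphism $A_{-n'}BA_n$ of $\Gamma$ multiplies $x$ by a number $\lambda\in(0,1)$. This number is irrational, since $\lambda\,x(\Gamma)=x(\Gamma)$. In type II, the line $\R u_1=\{x=0\}$ is then an eigenline of an integer $2\times2$ matrix with irrational eigenvalues. So $F$ is defined over a quadratic field, contrary to assumption. In type IV the automorphism also preserves the rank two lattice $\Gamma\cap\{y_2=0\}$, so $\lambda$ is quadratic. But $\Q\,x(\Gamma)$ has dimension $3$ over $\Q$, and cannot be a vector space over $\Q(\lambda)$. This proves the claim.

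Fix a small $\eta>0$, and choose $\tau\ge0$ with $\max(e^{2\tau}|\lambda_1|,\,e^\tau|\lambda_2|)=\eta$. Conjugating $B$ by $A_\tau$ multiplies $\lambda_1$ by $e^{2\tau}$ and $\lambda_2$ by $e^\tau$. It fixes the diagonal and does not increase the other entries. Passing to a limit of $A_{n+\tau}\Gamma$ and $A_{n'+\tau}\Gamma$, we obtain $\Gamma_1,\Gamma_2\in\Omega$ with
\[
\Gamma_2=B_\infty\Gamma_1,\qquad B_\infty(x,y)=(x+\eta_1y_1+\eta_2y_2,\ y),\qquad\max_i|\eta_i|=\eta .
\]

\medskip\noindent
{\bf Step 5: the contradiction.}
Let $\nu=\nu(\Gamma_1)-\nu(\Gamma_2)$ and $g\in C_c^\infty(F^\circ)$. Then
\[
f_{\nu,g}(t)=\sum_{\gamma\in A_t\Gamma_1\setminus\{0\},\ y_2\ne0}\omega(\gamma)\Big(\widehat g(x)-\widehat g\big(x+e^{2t}\eta_1y_1+e^t\eta_2y_2\big)\Big).
\]
Let $t\le0$ and $Y=e^{-t/2}$. The terms with $|y|\le Y$ contribute $O(e^tY)$, by the mean value theorem and \eqref{eq:growth}. The others contribute $O(1/Y)$, by (b) for $A_t\Gamma_1$ and $A_t\Gamma_2$. So $f_{\nu,g}(t)=O(e^{t/2})$ as $t\to-\infty$. Propositions \ref{prop:gap} and \ref{prop:atoms}(i) now give $\nu(\Gamma_1)=\nu(\Gamma_2)$.

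Since $\Omega$ is compact, there is $\gamma\in\Gamma_1$, of norm bounded independently of $\eta$, with $y_2\ne0$ and $B_\infty\gamma\ne\gamma$. The measure $\nu(\Gamma_2)=\nu(\Gamma_1)$ has mass at least $\omega(\gamma)\gg1$ at $x(\gamma)$. By (b), there is $\tilde\gamma\in\Gamma_2$ with $x(\tilde\gamma)=x(\gamma)$ and with $y$ bounded independently of $\eta$. Then $B_\infty\gamma-\tilde\gamma$ is a non-zero point of $\Gamma_2$ with $x=O(\eta)$ and $y=O(1)$. For small $\eta$ this contradicts (a), and the proof of Theorem \ref{thm:obstr} is complete.\qed

\part{Branched zeta values}

We now combine the two directions, specialise them to trees, and apply minimal subtraction.

\section{Meromorphy and renormalisation}

\subsection{The classification of rooted cones}

\begin{thm}\label{thm:main}
For a rooted cone $C\subset\R_{>0}^k$ the following statements are equivalent.
\begin{enumerate}
\item $C$ satisfies condition {\rm(Q)}.
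\item $C$ is piecewise quadratic.
\item $\zeta_C$ extends meromorphically to $\C^k$, with germs that are finite sums of nested fractions \eqref{eq:nested}.
\item $\zeta_C$ extends meromorphically to $\C^k$.
\item For all real $s_2,\dots,s_k$, the function $s_1\mapsto\zeta_C(s)$ extends meromorphically to a neighbourhood of the real axis.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:subdiv} gives (i)$\Rightarrow$(ii). Theorem \ref{thm:cont}, applied to each piece, gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear. Since $C$ is rooted, every line parallel to the $s_1$-axis meets the interior of the domain of absolute convergence. So a meromorphic continuation restricts to it, which gives (iv)$\Rightarrow$(v). Finally, (v)$\Rightarrow$(i) is Theorem \ref{thm:obstr} together with \S\ref{ss:types}.
\end{proof}

\begin{ex}
\begin{enumerate}
\item The planar cone $\sqrt2\,v_1<v_2<\sqrt3\,v_1$ has a meromorphic zeta function, because a rational ray separates the two fields.
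\item Write the totally positive cone of a totally real field of degree $k\ge3$ in an integral basis for which it is rooted. Its facets are of type I, so its zeta function is not meromorphic.
\item The hypothesis that $C$ be rooted cannot simply be dropped. The product of the cones $0<v_2<\sqrt2\,v_1$ and $0<v_4<\sqrt3\,v_3$ has a face of type III. Its zeta function is nevertheless meromorphic, being a product in separate variables.
\end{enumerate}
\end{ex}

\subsection{The tree structure of the poles}

By a {\bf rooted subtree} of $\T$ we mean a set of vertices that contains the root and the parent of each of its other elements.

\begin{thm}\label{thm:trees}
Let $\T$ be a rooted tree with weights $\theta_i>0$, and let $K=\Q(\theta_2,\dots,\theta_k)$.
\begin{enumerate}
\item If $[K:\Q]>2$, then $\zeta_{\T,\theta}$ does not extend meromorphically to any neighbourhood of $\R^k$ in $\C^k$.
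\item If $[K:\Q]\le2$, then $\zeta_{\T,\theta}$ extends meromorphically to $\C^k$. Its germ at any point is a finite sum of fractions \eqref{eq:nested} indexed by chains of rooted subtrees. For every rooted subtree $S$, the hyperplane $s_S=|S|$ is polar.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Each equation $v_i=\theta_iv_{\pi(i)}$ defines a facet, and any two of these facets meet in a face of codimension two that meets $\R_{>0}^k$. If such a face were rational with $\theta_i$ irrational, its annihilator would contain $v_i$, which is absurd. So (Q) forces all the $\theta_i$ to lie in one field of degree at most two. A continuation to a neighbourhood of $\R^k$ would imply Theorem \ref{thm:main}(v), hence (Q).

(ii) The cone is a $K_1$-cone for a real quadratic field $K_1\supset K$. The supports of the non-zero vectors in its closure are the rooted subtrees. So the first two assertions follow from Theorem \ref{thm:cont}.

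For the last one, let $s$ be real. The terms with $n_i\asymp2^{m_i}$ contribute $O(2^{\sum m_i(1-s_i)})$, and they occur only if $m_i\le m_{\pi(i)}+O(1)$. Up to a bounded error, such a vector $m$ is a non-negative combination of indicator functions of rooted subtrees. So the series converges if $s_{S'}>|S'|$ for all rooted subtrees $S'$. It diverges if $s_S=|S|$, as one sees by fixing the coordinates outside $S$ and letting those in $S$ run through an open cone.

Take $s_1=|S|$, $s_i=0$ at the other vertices of $S$, and $s_i$ large outside $S$. At this point $s_S=|S|$, and $s_{S'}>|S'|$ for all other $S'$. By monotone convergence, $\zeta_{\T,\theta}$ is unbounded near this point, and likewise near all neighbouring real points of the hyperplane $s_S=|S|$. A generic such point lies on no other hyperplane allowed by Theorem \ref{thm:cont}. So this hyperplane is polar.
\end{proof}

For instance, the tree with two leaves attached to the root has a meromorphic zeta function for the weights $(\sqrt2,\,1+\sqrt2)$, but not for $(\sqrt2,\sqrt3)$.

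\subsection{Renormalised values}

For the standard inner product, Guo, Paycha and Zhang \cite{GPZ2} construct a linear projection $\pi_+$ from germs at zero with linear poles onto holomorphic germs. It satisfies $\pi_+(fg)=\pi_+(f)\,\pi_+(g)$ when $f$ and $g$ depend on disjoint sets of variables. We extend it $\C$-linearly to germs with complex Taylor coefficients. The zeta function of a weighted forest $\F$ is the product of those of its trees, taken in separate variables.

\begin{propdefn}
Let $\F$ be a weighted forest in which the weights of each tree generate a field of degree at most two. For any complex values $s$ attached to its vertices, the {\bf renormalised branched zeta value}
\[
\zeta^{\rm ren}_{\F}(s)=\pi_+\big(z\mapsto\zeta_{\F}(s+z)\big)\big|_{z=0}
\]
is well defined. It equals the sum of the series in the interior of the domain of absolute convergence, and
\[
\zeta^{\rm ren}_{\F_1\F_2}(s^{(1)},s^{(2)})=\zeta^{\rm ren}_{\F_1}(s^{(1)})\,\zeta^{\rm ren}_{\F_2}(s^{(2)}).
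\]
\end{propdefn}

\begin{proof}
By Theorem \ref{thm:trees}, the germ has linear poles, along forms $z_S$. The two properties hold because $\pi_+$ fixes holomorphic germs and is multiplicative on germs in disjoint variables.
\end{proof}

The same formula renormalises $\zeta_C$ for every piecewise quadratic cone. By Theorem \ref{thm:main}, these are the only rooted cones whose zeta function can be continued over all real arguments, so the class cannot be enlarged.

\end{document}
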